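# Dimension-Free Fidelity Estimation of General Quantum Resource States via Streaming Clifford Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fault-tolerant architectures, the infidelity $\epsilon$ of a resource state must be resolved to relative error $r$ without trusted non-Clifford gates. The Bell-coherence fidelity estimation (BCFE) of Takahashi and Fujii does so for an $m$-qubit target with $O\big((r^{-2}+2^m r^{-1})\epsilon^{-1}\log(1/\delta)\big)$ copies at failure probability $\delta$, and leaves the necessary dependence on $m$ open. We show that no dependence on $m$ is necessary. We introduce streaming fidelity estimation (SFE), which uses $O(r^{-2}\epsilon^{-1}\log(1/\delta))$ copies for every pure target and every noisy state. This matches the lower bound for unrestricted measurements. SFE uses only Clifford gates and Pauli measurements, receives one copy at a time, and retains at most $\log_2(1/\epsilon)+2$ qubits between copies. We also prove that Clifford measurements on $k$ copies at a time can reach this dimension-free rate only if $k=\Omega(1/\epsilon)$. In particular, no refinement of BCFE within its two-copy measurement model can do so.

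## I. Introduction

Fault-tolerant computers obtain their non-Clifford gates from resource states, so these states have to be benchmarked with Clifford gates and Pauli measurements alone. Let $|\psi\rangle$ be a known $m$-qubit target, let $D:=2^m$, and suppose we receive independent copies of a state $\rho$. The task is to estimate
$$
\epsilon:=1-F,\qquad F:=\langle\psi|\rho|\psi\rangle,
$$
to within $r\epsilon$, with failure probability at most $\delta$. We write $L:=\log(1/\delta)$. Even unrestricted collective measurements need $\Omega(L/(r^2\epsilon))$ copies [1, 2].

Direct fidelity estimation [3] and Clifford classical shadows [4] have a worst-case cost quadratic in $1/\epsilon$, although the cost of shadows is independent of $D$. Common randomized measurements reduce the number of distinct circuits to $O(1/\epsilon)$, but not the number of copies [5]. Copy counts linear in $1/\epsilon$ are known for stabilizer targets [6] and for magic states with enough Clifford symmetry [2]. Adaptive single-qubit measurements can certify any pure state [7], but they use non-Clifford bases.

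Takahashi and Fujii [1] obtained a linear rate for arbitrary targets by combining Bell measurements with single-copy measurements, a combination also used in Ref. [8]. Their BCFE protocol is optimal at fixed $m$, but its copy bound grows exponentially with $m$. They ask what dependence on $m$ the restriction to Clifford operations imposes.

In this work, we show that it imposes none. The table compares the known bounds with our *streaming fidelity estimation* (SFE).

| Protocol | Copies, up to constants | Qubits kept between copies |
|---|---|---|
| Clifford shadows [4] | $L/(r^2\epsilon^2)$ | $0$ |
| BCFE with Pauli strings [1] | $\big(D/(r^2\epsilon)+D^2/(r\epsilon)\big)L$ | $m$ |
| BCFE with global Cliffords [1] | $\big(1/(r^2\epsilon)+D/(r\epsilon)\big)L$ | $m$ |
| SFE (Theorem II.3) | $L/(r^2\epsilon)$ | $\log_2(1/\epsilon)+2$ |

SFE measures blocks of about $1/\epsilon$ copies jointly without ever storing a block. We also prove that blocks of this length are necessary in high dimension. For two-copy Clifford measurements, the best uniform prefactor of $1/\epsilon$ at fixed accuracy is $\sqrt D$, up to a factor $m^2$.

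The construction draws on earlier ideas. Inverting a random measurement in post-processing is the principle of classical shadows [4], and shadows with restricted circuits were developed in Refs. [9, 10]. Accumulating the errors of many copies in a logarithmically small register was proposed for maximally entangled states in Ref. [11].

Section II presents the protocol, its sample complexity and its optimality. Section III applies it to many-qubit analog rotation states, and Sec. IV discusses open problems. Appendix A collects technical inequalities, Appendix B proves the lower bound, and Appendix C gives the two-copy upper bound. As in the theorems of Ref. [1], Clifford gates and Pauli measurements are assumed ideal. All results are analytic.

## II. General theory of streaming fidelity estimation (SFE)

### A. An overview of the SFE protocol

This subsection is informal, and the proofs follow in Subsec. II B. Let $P:=|\psi\rangle\langle\psi|$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm.

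The dimension enters BCFE through its estimate of $\|\rho-P\|_2^2$, which collects statistical noise from $D^2-1$ directions. We avoid this quantity and start from
$$
\operatorname{tr}\big(P^{\otimes k}\rho^{\otimes k}\big)=F^k,\qquad \|P^{\otimes k}\|_2=1 .
$$
The variance of a Clifford shadow is controlled by the Hilbert–Schmidt norm of the observable. One shadow of $k$ copies therefore estimates $F^k$ with variance $O(1)$, whatever $k$ and $m$ are. For $k\approx1/\epsilon$, an error $r$ in $F^k$ corresponds to an error of order $r\epsilon$ in $F$. Thus $O(1/r^2)$ blocks suffice.

Taken literally, this scheme stores about $m/\epsilon$ qubits, and its direct post-processing is exponential in that number. We instead keep a small *live register*. Whenever it holds more than $s$ qubits, we remove one by measuring a random Pauli string, and we update the observable classically so that its mean is unchanged. Removing one of $w$ qubits increases the expected squared norm of the observable by a factor of only $1+O(2^{-w})$. A register of $s$ qubits can therefore absorb about $2^s$ copies at a constant total cost in variance.

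### B. Estimation protocol and sample complexity

We analyze one removal, then one block, and then combine the blocks.

*Elimination step.* Let $A$ be the live register, with $w\ge1$ qubits and dimension $n:=2^w$. Let $B$ consist of the qubits of the block that have not yet entered $A$. Let $\tau$ be the state of $AB$ and $O$ a Hermitian operator on $AB$.

Draw $g$ uniformly from the $n^2-1$ nonidentity Pauli strings on $A$. Apply a Clifford unitary $U_g$ with $U_g\,g\,U_g^\dagger=Z_1$, which takes $O(w)$ elementary gates. Measure the first qubit and discard it. For the outcome $x=\pm1$, the Kraus operator $V:=(\langle x|\otimes I)U_g$ satisfies
$$
V^\dagger V=\Pi_x:=\tfrac12(I+xg).
$$
The new state is $\tau':=V\tau V^\dagger/\operatorname{tr}(\Pi_x\tau)$. Split the observable into the orthogonal parts
$$
O_1:=\frac{I_A}{n}\otimes\operatorname{tr}_AO,\qquad O_0:=O-O_1,
$$
and update it by
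$$
O':=V\widetilde OV^\dagger,\qquad \widetilde O:=O_1+\lambda O_0,\qquad \lambda:=\frac{2(n^2-1)}{n^2-2}. \tag{1}
$$

**Lemma II.1 (One elimination).** *For every $\tau$ and $O$,*
$$
\mathbb E\operatorname{tr}(O'\tau')=\operatorname{tr}(O\tau),\qquad 
\mathbb E\|O'\|_2^2\le\kappa_w\|O\|_2^2,\qquad
\kappa_w:=1+\frac{2n^3-n^2}{(n^2-2)^2},
$$
*where the expectation is over $g$ and the measurement outcome.*

*Proof.* Let $M_g:=\sum_x\Pi_x\widetilde O\Pi_x=(\widetilde O+g\widetilde Og)/2$. This is the part of $\widetilde O$ that commutes with $g$. A fixed nonidentity Pauli string on $A$ commutes with $g$ with probability $(n^2/2-1)/(n^2-1)=1/\lambda$. Hence $\mathbb E_gM_g=O$, and
$$
\mathbb E\operatorname{tr}(O'\tau')=\mathbb E_g\operatorname{tr}(M_g\tau)=\operatorname{tr}(O\tau).
$$

For the second claim, note that $\|O'\|_2^2=\operatorname{tr}(\Pi_xM_g^2)$. The outcome $x$ has probability $(1+x\langle g\rangle)/2$, where $\langle g\rangle:=\operatorname{tr}(g\tau)$. Therefore
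$$
\mathbb E\|O'\|_2^2=\tfrac12\,\mathbb E_g\big[\operatorname{tr}M_g^2+\langle g\rangle\operatorname{tr}(gM_g^2)\big].
$$
Expanding $M_g^2$ gives $\operatorname{tr}M_g^2=\operatorname{tr}(\widetilde OM_g)$ and $\operatorname{tr}(gM_g^2)=\operatorname{tr}(g\widetilde O^2)$. Completeness of the Pauli basis gives $\mathbb E_g[\langle g\rangle g]=(n\tau_A-I)/(n^2-1)$, where $\tau_A:=\operatorname{tr}_B\tau$. It follows that
$$
\mathbb E\|O'\|_2^2=\frac{\|O_1\|_2^2+\lambda\|O_0\|_2^2}{2}+\frac{\operatorname{tr}\big[(n\tau_A-I)\widetilde O^2\big]}{2(n^2-1)} . \tag{2}
$$

We expand $\widetilde O^2$ in the last trace and bound the three contributions.

- The $O_1^2$ term vanishes, because $O_1^2$ is the identity on $A$ and $n\tau_A-I$ is traceless.
- The cross terms contribute at most $2\lambda\sqrt n\,\|O_1\|_2\|O_0\|_2$, because $\operatorname{tr}(O_1O_0)=0$ and $\|\tau_AO_1\|_2\le\|O_1\|_2/\sqrt n$.
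- The $O_0^2$ term is at most $\lambda^2(n-1)\|O_0\|_2^2$.

The cross contribution to Eq. (2) is thus at most
$$
\frac{2\sqrt n}{n^2-2}\|O_1\|_2\|O_0\|_2\le\frac12\|O_1\|_2^2+\frac{2n}{(n^2-2)^2}\|O_0\|_2^2 .
$$
Altogether,
$$
\mathbb E\|O'\|_2^2\le\|O_1\|_2^2+\Big[\frac\lambda2+\frac{\lambda^2}{2(n+1)}+\frac{2n}{(n^2-2)^2}\Big]\|O_0\|_2^2 .
$$
The bracket equals $(n^4+2n^3-5n^2+4)/(n^2-2)^2=\kappa_w\ge1$. ∎

*Block estimator.* Fix a block length $k$ and a memory size $s\ge2$. Start with an empty live register and the observable $O=P^{\otimes k}$. Feed the block into the register in $\ell$ pieces, which are either whole copies ($\ell=k$) or single qubits ($\ell=km$). After each piece, eliminate qubits until at most $s$ remain. After the last piece, eliminate all remaining qubits. The observable is now a real number, which we call $Y$.

No gate in the block depends on $|\psi\rangle$ or on a measurement outcome. The target enters only through the classical update (1).

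**Lemma II.2 (One block).** *If $\ell\le2^{s-2}$, then $\mathbb EY=F^k$ and $\mathbb EY^2\le18$.*

*Proof.* The sequence of register sizes is deterministic. Applying Lemma II.1 conditionally at every step gives $\mathbb EY=\operatorname{tr}(P^{\otimes k}\rho^{\otimes k})=F^k$. It also bounds $\mathbb EY^2$ by the product of the factors $\kappa_w$ over all steps.

We have $\kappa_1=4$ and $\kappa_2=11/7$. For $w\ge3$, the inequality $n^3\ge8n^2-8$ gives $\kappa_w\le1+2^{1-w}$. An elimination at a given size $w\le s$ occurs at most once in the block. One at a given size $w>s$ occurs at most once per piece. Hence
$$
\mathbb EY^2\le\frac{44}{7}\exp\Big(\sum_{w\ge3}2^{1-w}\Big)\exp\Big(\ell\sum_{w>s}2^{1-w}\Big)
=\frac{44}{7}\exp\Big(\frac12+\ell\,2^{1-s}\Big)\le\frac{44e}{7}<18 .\qquad∎
$$

*Combining the blocks.* The protocol receives a copy budget $N$, a failure probability $\delta$, and a memory cap $s\ge2$, which may be infinite. It is not given $\epsilon$.

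Let $C_1$ be a sufficiently large universal constant. If $N<C_1L$, output $0$. Otherwise let $k_{\max}$ be the largest power of two not exceeding $\min\{2^{s-2},N/(C_1L)\}$. Blocks of length $k$ are fed copy by copy, with memory size $\log_2k+2\le s$. Means are estimated by the median of means (Theorem A.1).

1. **Search.** For $k=1,2,4,\dots,k_{\max}$, estimate $F^k$ to within $1/8$ with failure probability $\delta k/(4k_{\max})$. Stop at the first estimate that is at most $3/4$, or at $k_{\max}$.
2. **Estimation.** At the selected $k$, estimate $F^k$ from $\lfloor N/(2k)\rfloor$ fresh blocks with failure probability $\delta/2$. Clip the result to $[1/3,1]$ if $k\ge2$, and to $[0,1]$ if $k=1$. Call the clipped value $\widehat y$ and output
$$
\widehat\epsilon:=1-\widehat y^{\,1/k}.
$$

**Theorem II.3 (Streaming fidelity estimation).** *There is a universal constant $C$ with the following property. Let $0<\delta<1/8$. For every $m$, every pure target and every $\rho$, SFE uses at most $N$ copies, and with probability at least $1-\delta$,*
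$$
|\widehat\epsilon-\epsilon|\le C\sqrt{\Big(\epsilon+2^{-s}+\frac LN\Big)\frac LN}. \tag{3}
$$
*On the same event, at most $\min\{s,\log_2(1/\epsilon)+2\}$ qubits are retained between copies.*

*Consequently, for $\epsilon>0$ and $0<r\le1$, relative error $r$ is attained with*
$$
N=O\!\left[\Big(\frac1{r^2\epsilon}+\frac1{2^sr^2\epsilon^2}\Big)\log\frac1\delta\right]. \tag{4}
$$
*For $s\ge\log_2(1/\epsilon)$, this is $O\big(r^{-2}\epsilon^{-1}\log(1/\delta)\big)$.*

*Proof.* If $N<C_1L$, Eq. (3) is trivial for $C\ge C_1$. Assume $N\ge C_1L$.

By Lemma II.2 and Theorem A.1, the search at length $k$ needs $O(L+\log(4k_{\max}/k))$ blocks. Summing over powers of two, it uses $O(k_{\max}L)$ copies, which is at most $N/2$ for large $C_1$. The estimation stage uses at most $N/2$ copies. The failure probabilities of both stages sum to at most $\delta$, and we now assume that no estimate fails.

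If the search stops at $k<k_{\max}$, then $F^k\le7/8$, so $k\epsilon\ge1-F^k\ge1/8$. Whether or not it stops early,
$$
\frac1k\le8\epsilon+\frac1{k_{\max}}\le8\epsilon+2^{3-s}+\frac{2C_1L}{N}. \tag{5}
$$
If $k\ge2$, the search did not stop at $k/2$, so $F^{k/2}>5/8$. This gives $F^k>1/3$ and $k\epsilon<2\log(8/5)<1$. Thus $k\le1/\epsilon$ in all cases, which proves the memory bound.

The estimation stage has at least $N/(4k)\ge C_1L/4$ blocks, so Theorem A.1 applies. Clipping cannot increase the error, and therefore
$$
|\widehat y-F^k|=O\big(\sqrt{kL/N}\big).
$$
The derivative of $y^{1/k}$ is at most $3/k$ on the clipping interval. Hence
$$
|\widehat\epsilon-\epsilon|=O\big(\sqrt{L/(kN)}\big). \tag{6}
$$
Equations (5) and (6) give Eq. (3). Substituting Eq. (4), with a large enough constant, makes the right-hand side of Eq. (3) at most $r\epsilon$. ∎

### C. Optimal dependence on $r$, $\epsilon$, $\delta$ and the block length

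Appendix B of Ref. [1] proves the following bound. For every target, $0<r\le1/8$, $0<\delta<1/8$ and sufficiently small $\epsilon$, any measurement strategy needs $\Omega(L/(r^2\epsilon))$ copies. Theorem II.3 matches it with a constant independent of $m$. The restriction to Clifford operations therefore costs only a universal factor in the number of copies.

It remains to ask whether long blocks are needed. A *$k$-copy Clifford protocol* proceeds in rounds. Each round applies a Clifford unitary to $k$ fresh copies and measures all $km$ qubits in the computational basis. The unitary may depend on the target, on random bits and on the outcomes of earlier rounds.

BCFE is a two-copy protocol once its single-copy measurements are paired. An SFE block of length $k$ is one round of a $k$-copy protocol, since its measurements can be deferred to the end.

**Theorem II.4 (Lower bound for short blocks).** *There is a universal $c>0$ with the following property. Let $m\ge2$, $0<r\le1/8$ and $0<k\epsilon\le1/3$, and put $\Lambda:=\log(1+1/(k\epsilon))$. Then there is an $m$-qubit target for which the following holds. If a $k$-copy Clifford protocol using $N$ copies attains relative error $r$ with probability at least $2/3$ on all pure states of infidelity $\epsilon$ or $(1+4r)\epsilon$, then*
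$$
N\ge c\,\min\left\{\frac1{k\,r^2\epsilon^2\Lambda^2},\ \frac{\sqrt D}{\epsilon\sqrt{\log(eD/\epsilon)}},\ \frac D{k^2m^2}\right\}. \tag{7}
$$

The proof is in Appendix B. We draw three consequences, all at fixed confidence.

1. For large $m$, the first term of Eq. (7) is the minimum. The estimation stage of SFE at fixed length $k$ uses $O(1/(kr^2\epsilon^2))$ copies by Eq. (6). The dimension-free complexity of $k$-copy Clifford protocols is thus determined up to the factor $\Lambda^2$.
2. A dimension-free bound $N=O(1/(r^2\epsilon))$ forces $k\epsilon\Lambda^2=\Omega(1)$, and hence $k=\Omega(1/\epsilon)$. The block length of SFE is optimal up to a constant.
3. For $k=2$, $r=1/8$ and $\epsilon=D^{-1/2}$, Eq. (7) gives $N=\Omega(\sqrt D/(m^2\epsilon))$. Appendix C lowers the factor $D$ of BCFE to $\sqrt D$, which matches this bound up to $m^2$.

## III. Application: many-qubit analog rotation resource states

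Consider the entangled rotation states
$$
|\psi\rangle=\prod_{j=1}^{m-1}\mathrm{CZ}_{j,j+1}\bigotimes_{j=1}^m e^{i\theta_jZ}|+\rangle ,
$$
a three-qubit family of which is studied in Ref. [1]. They are matrix product states of bond dimension two. For such targets, the gate count and the classical computation of SFE are also efficient.

**Corollary III.1.** *For any pure target, SFE can be run with $O(L/(r^2\epsilon))$ copies so that, with probability at least $1-\delta$, it attains relative error $r$ and has the following costs.*

1. *All gates act within a live register of at most $\log_2(m/\epsilon)+4$ qubits.*
2. *It uses $O(m\log(2m/\epsilon))$ elementary Clifford gates per copy.*
3. *If the target is given as a matrix product state of bond dimension $\chi$, post-processing takes $\operatorname{poly}(m,\chi,1/\epsilon)$ arithmetic operations per copy.*

*Proof.* Remove the memory cap and feed each block qubit by qubit, with memory size $s_k:=\lceil\log_2(km)\rceil+2$. Lemma II.2 still applies, so the proof of Theorem II.3 is unchanged and gives $k\le1/\epsilon$. The live register never exceeds $s_k+1$ qubits. Each input qubit accounts for one elimination, which takes $O(s_k)$ gates.

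The update (1) acts only on the live register. Copies that have not begun to enter therefore remain as tensor factors $P$ and need not be stored. On the unread part of the current copy, the observable stays supported on the span of the Schmidt vectors of $|\psi\rangle$ at that cut. It is thus a matrix of size at most $2^{s_k+1}\chi$, and reading a qubit amounts to applying the next tensor of the target. ∎

For a general target, the same argument with whole copies gives matrices of size $O(D/\epsilon)$. For a single qubit, BCFE is already optimal in order and needs less memory. The gain from SFE arises as $m$ grows.

## IV. Conclusion and discussion

Clifford gates and Pauli measurements estimate the infidelity to any pure target with $\Theta(r^{-2}\epsilon^{-1}\log(1/\delta))$ copies, independently of the number of qubits. This answers the question on dimension dependence raised in Ref. [1]. Among $k$-copy Clifford protocols, this rate requires blocks of $\Omega(1/\epsilon)$ copies, and SFE processes such blocks with $\log_2(1/\epsilon)+2$ qubits of memory.

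Several questions remain. Theorem II.4 bounds the block length, and we have not shown that the memory size of SFE is optimal. The theorem also does not cover circuits whose gates depend on outcomes obtained within the same round. Finally, we have not optimized constants or analyzed faults in the benchmarking circuit. Both matter in deciding at what $m$ SFE outperforms BCFE on hardware.

## Appendix A: Technical inequalities

For probability distributions $p$ and $q$, let $d(p,q)^2:=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$. This quantity is jointly convex, and the total variation distance satisfies $\mathrm{TV}(p,q)\le d(p,q)$.

**Theorem A.1 (Median of means; see, e.g., Ref. [4]).** *There is a universal $C_0$ with the following property. Let $\eta\le1/8$. From $n\ge C_0\log(1/\eta)$ independent samples of a variable with variance at most $\sigma^2$, the median of means estimates the mean to within $\sigma\sqrt{C_0\log(1/\eta)/n}$ with probability at least $1-\eta$.*

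**Theorem A.2 (Concentration and transport on the sphere [12, 13]).** *Let $\pi$ be the uniform measure on the unit sphere $S^q$, with $q\ge2$. For every $K$-Lipschitz function $f$, every $x>0$ and every probability measure $\pi'$,*
$$
\pi(f\ge\mathbb E_\pi f+x)\le e^{-(q-1)x^2/(2K^2)},\qquad
W_2(\pi',\pi)^2\le\frac{2D_{\rm KL}(\pi'\Vert\pi)}{q-1},
$$
*where $W_2$ is the quadratic Wasserstein distance.*

The next lemma is a weak form of the known subadditivity of the Hellinger distance [14]. We include a proof for completeness.

**Lemma A.3.** *Let $\mathsf P$ and $\mathsf Q$ be laws of a finite sequence of outcomes, with conditional laws $\mathsf P_j$ and $\mathsf Q_j$ given the past. Put $S:=\sum_jd(\mathsf P_j,\mathsf Q_j)^2$. If $\mathbb E_{\mathsf P}S\le\eta$, then $\mathrm{TV}(\mathsf P,\mathsf Q)\le3\eta^{1/3}$.*

*Proof.* Fix $a>0$. Define $\mathsf Q'$ to use $\mathsf Q_j$ if the partial sum of $S$ through its $j$th term is at most $a$, and $\mathsf P_j$ otherwise. Along every path, the squared distances between the conditional laws of $\mathsf P$ and $\mathsf Q'$ sum to at most $a$. Backward induction gives $\sum\sqrt{\mathsf P\mathsf Q'}\ge1-a/2$, so $\mathrm{TV}(\mathsf P,\mathsf Q')\le\sqrt a$.

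The laws $\mathsf Q$ and $\mathsf Q'$ agree on all paths with $S\le a$. Hence
$$
\mathrm{TV}(\mathsf Q,\mathsf Q')\le\mathsf Q'(S>a)\le\eta/a+\sqrt a .
$$
Add the two bounds and take $a=\eta^{2/3}$. ∎

The last lemma controls how often a polynomial is small compared with its gradient. It is in the spirit of the anticoncentration estimates of Ref. [15]. We need a weighted form whose constant is independent of the degree.

**Lemma A.4.** *Let $Q$ be a homogeneous polynomial of degree $k\ge1$ on $\mathbb C^D$, and let $z$ be a standard complex Gaussian vector. Put $u:=|Q(z)|^2$ and $a:=\|\nabla Q(z)\|^2/k$. For $0<\theta\le1/2$,*
$$
\mathbb E\frac{a^2}{u+\theta a}\le7\log^2(1+1/\theta)\,\mathbb Eu ,
$$
*with the convention $0/0=0$.*

*Proof.* Normalize $\mathbb Eu=1$ and write $\Lambda_\theta:=\log(1+1/\theta)>1$. Gaussian integration by parts and Euler's identity $\sum_jz_j\partial_jQ=kQ$ give
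$$
\frac1k\,\mathbb E\sum_j\overline{\partial_jQ}\,\partial_jf=\mathbb E[\overline Qf] \tag{A1}
$$
for every smooth $f$ that grows polynomially together with its derivatives. Here $\partial_j=\partial/\partial z_j$. Taking $f=Q$ gives $\mathbb Ea=1$. Applying the same identity to each $\partial_jQ$ shows that the Hessian $H$ of $Q$ satisfies $\mathbb E\|H\|_2^2=k(k-1)$.

Fix $\eta>0$ and define
$$
y:=\frac u{a+\eta},\qquad \gamma(y):=\log(1+y/\theta),\qquad G(y):=\frac{\gamma(y)}y,\qquad J:=\mathbb E\frac a{y+\theta}.
$$
The quantity $J$ is finite and is at least the expectation we want to bound. Take $f=Q\,G(y)$. Since $(yG)'=1/(y+\theta)$,
$$
\frac1k\sum_j\overline{\partial_jQ}\,\partial_jf=\frac a{y+\theta}-\frac{Q\,yG'(y)\,h}{a+\eta},\qquad
h:=\frac1{k^2}\sum_{j,l}\overline{\partial_jQ}\,H_{jl}\,\overline{\partial_lQ}.
$$
We have $|h|\le a\|H\|_2/k$ and $|Q|=\sqrt{y(a+\eta)}$. The last term therefore has modulus at most $y^{3/2}|G'|\sqrt a\,\|H\|_2/k$.

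Put $x:=y/(y+\theta)$. Then $y^2|G'|=\gamma-x$ and $\gamma=-\log(1-x)\le x/(1-x)$. Thus $\gamma(1-\sqrt x)\le\gamma(1-x)\le x$, which rearranges to
$$
y^{3/2}|G'|\le\frac{\gamma}{\sqrt{y+\theta}} .
$$
Equation (A1) and the Cauchy–Schwarz inequality now give
$$
J\le\mathbb E[(a+\eta)\gamma(y)]+\Big(\mathbb E\frac{a\gamma(y)^2}{y+\theta}\Big)^{1/2}.
$$

By concavity of $\gamma$, with weights proportional to $a+\eta$, the first term is at most $(1+\eta)\Lambda_\theta$. For the second term, use $\gamma\le\Lambda_\theta+\max\{0,\log(y+\theta)\}$, together with $\log^2t\le t$ for $t\ge1$. These imply $\gamma^2/(y+\theta)\le2\Lambda_\theta^2/(y+\theta)+2$. Hence
$$
J\le(1+\eta)\Lambda_\theta+\sqrt{2\Lambda_\theta^2J+2}\le(1+\eta)\Lambda_\theta+\frac J2+\Lambda_\theta^2+\sqrt2 .
$$
Solve for $J$ and let $\eta\to0$. The resulting bound is $2\Lambda_\theta+2\Lambda_\theta^2+2\sqrt2\le7\Lambda_\theta^2$. ∎

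## Appendix B: Lower bound for $k$-copy Clifford protocols

We prove Theorem II.4. We may assume $k\le D-1$, since otherwise the last term of Eq. (7) is below one. Put $\epsilon_0:=\epsilon$ and $\epsilon_1:=(1+4r)\epsilon$, so that $k\epsilon_1\le1/2$. The hard states are
$$
|\phi_{t,\xi}\rangle:=\sqrt{1-t}\,|\psi\rangle+\sqrt t\,|\xi\rangle,\qquad t\in\{\epsilon_0,\epsilon_1\},
$$
where $\xi$ is a uniformly random unit vector orthogonal to $\psi$. Their infidelity is exactly $t$.

Each round measures in a stabilizer basis $\mathcal B=\{|v\rangle\}$ of $km$ qubits. Define
$$
p_t(v):=\mathbb E_\xi\big|\langle v|\phi_{t,\xi}^{\otimes k}\rangle\big|^2,\qquad
\Delta_{\mathcal B}(\psi):=d(p_{\epsilon_0},p_{\epsilon_1}).
$$
We first find a target for which $\Delta_{\mathcal B}$ is small in every stabilizer basis. We then show that using the same $\xi$ in all rounds gives the protocol little help.

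We will use one elementary bound. If $p$ and $p'$ are the outcome laws of a basis measurement on $\phi^{\otimes k}$ and $\phi'^{\otimes k}$, then
$$
d(p,p')^2\le2\big(1-|\langle\phi|\phi'\rangle|^k\big)\le k\|\phi-\phi'\|^2. \tag{B1}
$$

### 1. A fixed basis and a random target

Expand $\phi_{t,\xi}^{\otimes k}$ by the number $j$ of factors $\xi$. Averaging over the phase of $\xi$ removes the cross terms, so
$$
p_t=\sum_{j=0}^k\beta_j(t)\mu_j,\qquad \beta_j(t):=\binom kjt^j(1-t)^{k-j},
$$
where the probability distributions $\mu_j$ do not depend on $t$.

Let $Q_v(z):=\langle v|z^{\otimes k}\rangle$. Then $\mu_0(v)=|Q_v(\psi)|^2$. Since $\mathbb E|\xi\rangle\langle\xi|=(I-P)/(D-1)$,
$$
\mu_1(v)=\frac1k\,\mathbb E_\xi\Big|\sum_l\xi_l\,\partial_lQ_v(\psi)\Big|^2\le2\nu(v),\qquad 
\nu(v):=\frac{\|\nabla Q_v(\psi)\|^2}{k(D+k-1)} .
$$

Let $\psi=z/\|z\|$ for a standard complex Gaussian vector $z$, so that $\psi$ is Haar distributed and independent of $\|z\|$. Put $R:=\mathbb E\|z\|^{2k}=D(D+1)\cdots(D+k-1)$. For $Q=Q_v$, the variables of Lemma A.4 satisfy
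$$
\mathbb E[u\,|\,\psi]=R\,\mu_0(v),\qquad \mathbb E[a\,|\,\psi]=R\,\nu(v).
$$
The function $a^2/(u+\theta a)$ is jointly convex and homogeneous of degree one. Take $t\in[\epsilon_0,\epsilon_1]$ and $\theta:=kt$. Jensen's inequality and Lemma A.4, summed over $v$, give
$$
\mathbb E_\psi\sum_v\frac{\mu_1^2}{\mu_0+\theta\mu_1}\le4\,\mathbb E_\psi\sum_v\frac{\nu^2}{\mu_0+\theta\nu}\le28\Lambda^2. \tag{B2}
$$

Next we bound the Fisher information $\mathcal I(t):=\sum_v(\partial_tp_t)^2/p_t$. By the Cauchy–Schwarz inequality,
$$
\mathcal I(t)\le\sum_v\frac{(\beta_0'\mu_0+\beta_1'\mu_1)^2}{\beta_0\mu_0+\beta_1\mu_1}+\sum_{j\ge2}\frac{\beta_j'^2}{\beta_j}.
$$
Since $\theta\le1/2$, we have $\beta_0\ge1/2$, $\beta_1\ge\theta/2$ and $|\beta_0'|,|\beta_1'|\le k$. The first sum is therefore at most
$$
4k^2+4k^2\sum_v\frac{\mu_1^2}{\mu_0+\theta\mu_1}.
$$
For $j\ge2$, we have $\beta_j'/\beta_j=(j-\theta)/(t(1-t))$ and $(j-\theta)^2\le2j(j-1)$. Since $\sum_jj(j-1)\beta_j=k(k-1)t^2$, the second sum is at most $8k^2$.

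With Eq. (B2), this gives $\mathbb E_\psi\mathcal I(t)\le124k^2\Lambda^2$. Integrating $\partial_t\sqrt{p_t}$ and applying Cauchy–Schwarz once more yields
$$
\mathbb E_\psi\Delta_{\mathcal B}^2\le\frac{\epsilon_1-\epsilon_0}4\int_{\epsilon_0}^{\epsilon_1}\mathbb E_\psi\mathcal I(t)\,dt\le496\,k^2r^2\epsilon^2\Lambda^2. \tag{B3}
$$

### 2. One target for all stabilizer bases

Given unit vectors $\psi$ and $\psi'$, an $SU(2)$ rotation in a plane containing both is a unitary $U$ with $U\psi=\psi'$ and $\|U-I\|_{\rm op}=\|\psi-\psi'\|$. It carries the hard states for $\psi$ to those for $\psi'$. By Eq. (B1), joint convexity and the triangle inequality, $\Delta_{\mathcal B}$ is a $2\sqrt k$-Lipschitz function on $S^{2D-1}$.

Theorem A.2 shows that $\Delta_{\mathcal B}$ exceeds its mean by $x$ with probability at most $e^{-(D-1)x^2/(4k)}$. A stabilizer basis is determined, up to labels and phases, by $km$ Pauli strings, so there are at most $4^{(km)^2}$ bases. For $x^2=8k^3m^2/(D-1)$, the union bound is at most $(4/e^2)^{(km)^2}<1$.

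Together with Eq. (B3), this shows that some target satisfies
$$
\max_{\mathcal B}\Delta_{\mathcal B}(\psi)^2\le\Delta^2:=992\,k^2r^2\epsilon^2\Lambda^2+\frac{16k^3m^2}{D-1}. \tag{B4}
$$
We fix this target.

### 3. Reusing the perturbation across rounds

Fix the random bits of the protocol. The bounds below are uniform in these bits and can be averaged over them. For $i=0,1$, consider two laws of the record at $t=\epsilon_i$. Under $\mathsf P_i$, the vector $\xi$ is drawn once. Under $\mathsf Q_i$, it is redrawn in each of the $N/k$ rounds.

Let $\pi$ be the uniform law of $\xi$ on $S^{2D-3}$. Let $\pi_h$ be its posterior under $\mathsf P_i$ after a partial record $h$. The averaged single-copy state is $\bar\rho=(1-t)P+t(I-P)/(D-1)$. Holevo's bound and subadditivity of the von Neumann entropy $S$ give
$$
\mathbb E_hD_{\rm KL}(\pi_h\Vert\pi)\le N\,S(\bar\rho)\le Nt\log(eD/t).
$$
By Theorem A.2,
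$$
\mathbb E_hW_2(\pi_h,\pi)^2\le\frac{Nt\log(eD/t)}{D-2}.
$$

Given $h$, the next outcome is a mixture over $\pi_h$ under $\mathsf P_i$, and a mixture over $\pi$ under $\mathsf Q_i$. Couple $\pi_h$ and $\pi$ optimally. By joint convexity and Eq. (B1), the squared distance between the two conditional laws is at most $kt\,W_2(\pi_h,\pi)^2$. Summing over the rounds and applying Lemma A.3 gives
$$
\mathrm{TV}(\mathsf P_i,\mathsf Q_i)\le3\eta_1^{1/3},\qquad \eta_1:=\frac{9N^2\epsilon^2\log(eD/\epsilon)}{4(D-2)} .
$$
Equation (B4) and Lemma A.3 likewise give
$$
\mathrm{TV}(\mathsf Q_0,\mathsf Q_1)\le3\eta_2^{1/3},\qquad \eta_2:=\frac{N\Delta^2}k .
$$

The success intervals around $\epsilon_0$ and $\epsilon_1$ are disjoint, because $1+r<(1-r)(1+4r)$. A successful protocol therefore has
$$
\tfrac13\le\mathrm{TV}(\mathsf P_0,\mathsf P_1)\le6\eta_1^{1/3}+3\eta_2^{1/3},
$$
so $\max\{\eta_1,\eta_2\}\ge27^{-3}$. If $\eta_1\ge27^{-3}$, then $N$ is at least a constant times the second term of Eq. (7). If $\eta_2\ge27^{-3}$, it is at least a constant times the smaller of the first and third terms. ∎

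## Appendix C: Square-root dimension dependence with two copies

We follow the variance calculation in Appendix B of Ref. [1], but estimate only the vector $\zeta:=(I-P)\rho|\psi\rangle$ in place of the whole matrix $\rho-P$.

**Theorem C.1.** *For $0<r\le1$, $0<\epsilon\le r/2$ and $0<\delta<1/8$, a two-copy Clifford protocol attains relative error $r$ with probability at least $1-\delta$ using*
$$
N=O\!\left[\Big(\frac1{r^2\epsilon}+\frac{\sqrt D}{r\epsilon}\Big)\log\frac1\delta\right]
$$
*copies.*

*Proof.* Bell measurements on two copies produce a Bernoulli variable with mean $b=(1-\operatorname{tr}\rho^2)/2$ [1, 2]. The operator $\rho_\perp:=(I-P)\rho(I-P)$ is positive with trace $\epsilon$, and $\operatorname{tr}\rho^2=F^2+2\|\zeta\|^2+\operatorname{tr}\rho_\perp^2$. Hence
$$
b+\|\zeta\|^2=\epsilon-\tfrac12\big(\epsilon^2+\operatorname{tr}\rho_\perp^2\big)\in[\epsilon-\epsilon^2,\epsilon].
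$$
It suffices to estimate this sum to within $r\epsilon/2$.

A global Clifford snapshot $\widehat\rho$ has mean $\rho$ and satisfies $\operatorname{Var}\operatorname{tr}(O\widehat\rho)\le3\|O\|_2^2$ for Hermitian $O$ [4]. Put $\widehat\zeta:=(I-P)\widehat\rho|\psi\rangle$. For a unit vector $\omega\perp\psi$, take $O=(|\psi\rangle\langle\omega|+|\omega\rangle\langle\psi|)/2$. This shows that $\operatorname{Re}\langle\omega|\widehat\zeta\rangle$ has variance at most $3/2$. The covariance $\Sigma$ of $\widehat\zeta$ therefore has operator norm at most $3/2$ on a real space of dimension $2(D-1)$.

Let $\bar\zeta_1$ and $\bar\zeta_2$ be independent averages of $n$ such vectors. Then $\operatorname{Re}\langle\bar\zeta_1|\bar\zeta_2\rangle$ has mean $\|\zeta\|^2$ and variance
$$
\frac{2\langle\zeta,\Sigma\zeta\rangle}n+\frac{\operatorname{tr}\Sigma^2}{n^2}\le\frac{3\epsilon}n+\frac{9D}{2n^2}.
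$$
The average of $n$ Bell trials has variance at most $\epsilon/n$. By Chebyshev's inequality, $n=O\big(1/(r^2\epsilon)+\sqrt D/(r\epsilon)\big)$ gives the required accuracy with probability at least $3/4$. The median of $O(L)$ repetitions reduces the failure probability to $\delta$. ∎
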